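# Oscillation in bimolecular reaction networks is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a mass-action reaction network has a periodic orbit for some choice of rate constants. This holds for bimolecular networks, even under the promise that the network either admits a linearly stable periodic orbit or admits no periodic orbit at all. Consequently no decidable list of oscillatory motifs and inheritance rules accounts for all oscillatory networks. We also obtain networks with stable limit cycles whose equilibria are linearly stable for every choice of rate constants.

## 1. Introduction

All networks have mass-action kinetics. A network is *bimolecular* if each side of each reaction has at most two molecules. It *admits oscillation* if it has a nonconstant periodic solution for some positive rate constants. It *admits stable oscillation* if this orbit can be chosen positive and linearly stable relative to its stoichiometry class.

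Determining which networks admit oscillation is a central problem of reaction network theory. There are two main ways of establishing oscillation.

- **Inheritance.** Banaji [1,2,3] showed that stable oscillation survives several enlargements of a network, and Banaji, Boros and Hofbauer [4] extended this to local bifurcations. The aim, set out in [1], is to explain oscillation by minimal oscillatory networks, and to close the gap between conditions that forbid oscillation and conditions that guarantee it.
- **Hopf bifurcation.** Banaji and Boros [5] classified the smallest bimolecular networks with a Hopf bifurcation. General sufficient criteria are due to Vassena [6] and, mainly for parameter-rich kinetics, to Blokhuis, Stadler and Vassena [7]. Vassena [8] recently excluded Hopf bifurcation in the mass-action dual futile cycle.

The capacities for multiple equilibria and for imaginary eigenvalues are decidable, by Tarski's theorem. We show that the capacity for oscillation is not.

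**Theorem 1.** There is an algorithm that assigns to every integer polynomial $D$ a bimolecular network $\mathcal N_D$ with the following properties.

- **(A)** If $D$ has an integer zero, then $\mathcal N_D$ admits stable oscillation.
- **(B)** If $D$ has no integer zero, then for all rate constants $\mathcal N_D$ has no nonconstant nonnegative periodic solution.
- **(C)** In both cases, for all rate constants, every equilibrium of $\mathcal N_D$ is linearly stable.

**Corollary 2.**

1. It is undecidable whether a bimolecular network admits oscillation. The same holds for nondegenerate oscillation and for stable oscillation.
2. The same holds for networks that conserve the number of molecules and have at most four molecules on each side of a reaction.
3. Let $\prec$ be a decidable relation on bimolecular networks. Suppose $\mathcal N\prec\mathcal N'$ implies that $\mathcal N$ has fewer species plus reactions than $\mathcal N'$, and that $\mathcal N'$ admits stable oscillation if $\mathcal N$ does. Then the set of $\prec$-minimal networks admitting stable oscillation is undecidable, and in particular infinite.
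4. Some bimolecular network admits stable oscillation although all its equilibria, for all rate constants, are linearly stable.

Statement 3 applies to the enlargements of [1,2,3] and to any finite collection of such rules. Statement 4 shows that excluding every local bifurcation throughout parameter space does not exclude stable oscillation.

**Earlier undecidability results.** Mass-action systems with *prescribed* rate constants and initial data are Turing complete [9]. Stability of a *prescribed* polynomial vector field was recently shown to be undecidable by Korda [10] and by Shevchenko, Liu and Liu [11]. Here the input is only a list of reactions, and (B) must hold for all rate constants and all initial data. Simulating a machine for one choice of constants does not suffice. Computation with adversarial mass-action constants is raised as an open direction in [12]. To my knowledge, Theorem 1 and all four consequences are new.

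**Idea of the proof.** Integers are represented by ratios of frequencies. Stoichiometry can enforce linear inequalities between *time averages* of reaction rates. These inequalities bound the gains of certain subnetworks, although their time constants remain arbitrary. From such subnetworks we build tests whose output is large only if given frequencies satisfy an arithmetic relation. A single feedback loop passes through the conjunction of all the tests, and it cannot sustain an oscillation if any test fails.

## 2. Arithmetic

A *system* consists of a rooted tree of depth at most two, with root $0$ and a distinguished node $*$, and a set of triples of nodes in which every node occurs. A *labelling* assigns integers $n_j\ge0$ to the nodes so that:

- $n_0=1$;
- every other label is a multiple of its parent's label;
- $n_k=|n_i\pm n_j|$, for some choice of sign, for each triple $(i,j,k)$.

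The next lemma uses the classical idea, associated with J. Robinson and Kosovskii, of recovering multiplication from addition, divisibility and a growth bound.

**Lemma 3.** There is an absolute constant $N_0$ such that from $D$ one can compute a system with the following properties.

1. If $D$ has an integer zero, there are labellings with all labels positive, $n_*$ arbitrarily large, and $\max n_j=O(n_*^2)$ as $n_*\to\infty$.
2. If some labelling has $n_*\ge N_0$ and $\max n_j\le n_*^{57}$, then $D$ has an integer zero.

*Proof.* New nodes are children of the root unless stated otherwise.

*The constant 3.* Take nodes $j_2,j_3,j_4$ and triples $(0,0,j_2)$, $(j_2,0,j_3)$, $(j_3,0,j_4)$, $(j_2,j_2,j_4)$. Make $*$ a child of $j_4$. If $n_*>0$, then $n_{j_4}>0$, which forces the labels $2,3,4$.

*Signed integers.* To *certify* a node $j$, add a node $j'$, two children $l,l'$ of $j_3$, and triples $(j',0,l)$, $(j,j',l')$. This forces $3\nmid n_j$. Conversely, if $3\nmid n_j$, the new nodes have positive labels with $n_{j'}\in\{2,4\}$.

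A certified node represents the unique integer $X=3x+1$ with $|X|=n_j$. Certify the root, $*$, and all nodes introduced below. Reduction modulo 3 shows that a triple of certified nodes holds exactly when $X+Y+Z=0$, that is, when $x+y+z+1=0$. The root has $x=0$. So $x+y=z$ is expressed by $x+y+w+1=0=z+0+w+1$, and the constant $-1$ is also expressible. Hence all integer linear equations in the lower-case variables are expressible.

To express $X\mid Y$, represent $X$ by a child of the root, and equate a child of that node with $Y$.

*Squares.* Let $*$ represent $N$. To express $Y=X^2$, impose
$$X+t\ \mid\ Y-t^2\qquad\text{for } t=3l \text{ and } t=3N+3l,\quad 1\le l\le120 .$$
Do this first for $X=N$, using only $t=3l$. This makes $N^2$ available, so the other values of $t^2$ are linear expressions.

The conditions say that each $X+t$ divides $Y-X^2$. Under the hypotheses of statement 2, one of the two families consists of 120 moduli of absolute value at least $|N|/2$, with pairwise gcd at most 360. Their lcm is at least an absolute constant times $|N|^{120}$, whereas $|Y-X^2|\le2|N|^{114}$. So $Y=X^2$, that is, $y=3x^2+2x$.

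Squares and linear equations express products, and hence express $D=0$. This proves statement 2. For statement 1, fix a zero of $D$ and let $N\to\infty$ with $N\equiv4\pmod{12}$. ∎

## 3. Constraints on mean rates

From now on periodic solutions include constant ones, and $\langle f\rangle$ denotes the mean of $f$ over a period.

Call a reaction *taggable* if its product has at most one molecule. A *constraint* is a strict homogeneous rational linear inequality between mean rates of taggable reactions. We allow formal *reference reactions* $0\to0$, whose constant rates serve only for comparison.

**Lemma 4.** From a bimolecular network $\mathcal N$ and finitely many constraints one can compute a bimolecular network $\mathcal N'$, in which the species of $\mathcal N$ obey the same equations as before, such that:

1. Every positive periodic solution of $\mathcal N'$ projects to a solution of $\mathcal N$ satisfying the constraints, and it is constant if its projection is. A positive equilibrium is linearly stable if its projection is.
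2. Every linearly stable positive periodic orbit of $\mathcal N$ satisfying the constraints extends to one of $\mathcal N'$, for suitable new rate constants.

*Proof.* Write each constraint as $\sum a_j\langle v_j\rangle>\sum b_j\langle v_j\rangle$, with nonnegative integer coefficients and neither side empty. Introduce for it species $I,J$ and reactions $I+J\to0$, $I\to0$.

Add a fresh token species to the product of each reaction occurring in a constraint. A finite tree of reactions $T\to T'+T''$, ending in reactions $T\to I$ or $T\to J$, converts the token of reaction $j$ into $a_j$ copies of $I$ and $b_j$ copies of $J$, for every constraint.

On a positive periodic solution, the difference between the two sides of the constraint is the mean rate of $I\to0$, which is positive. The tokens form a stable triangular linear system. The planar system for $(I,J)$ has Jacobian with negative trace and positive determinant. With Bendixson's criterion this gives statement 1.

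For statement 2, let $\alpha(t),\beta(t)$ be the inflows of $I,J$, and give the two reactions rate constants $\lambda^2,\lambda$. Then $i=\lambda I$ and $j=\lambda J$ satisfy
$$i'=\lambda(\alpha-ij-i),\qquad j'=\lambda(\beta-ij).$$
Since $\langle\alpha\rangle>\langle\beta\rangle>0$, the averaged system has a linearly stable positive equilibrium. For small $\lambda$ the averaging theorem gives a linearly stable positive periodic solution. ∎

We use eight reference reactions. By rescaling time, one of them has rate 1. The other rates are $Q_0,Q_1,Q_2,Q_3,G,\varepsilon,\sigma$, with constraints
$$Q_0,Q_1,Q_2,Q_3>K,\qquad G>Q_1,\qquad \varepsilon,\sigma<1/K .$$
Here $K=K_0m$, where $m$ is the number of tests in Section 5 and $K_0$ is a large absolute integer.

**Notation.** In Sections 4 and 6, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute, and $o(1)$ tends to zero as $K_0\to\infty$. In particular, no estimate depends on the rate constants or on the period.

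The *signal* of a positive periodic function $U$ is $u=U/\langle U\rangle-1$. We write $\|f\|$ for the supremum norm, and
$$\Delta_hf=f(\cdot+h)-f,\qquad [f]_\ell=\sup_t\frac1\ell\int_t^{t+\ell}|f| .$$
The periodic solution of $\tau g'=f-g$ is $g=L_\tau f$. The operator $L_\tau$ has norm 1 and commutes with differentiation. Put $\mu=4/\pi=1.2732\ldots$.

## 4. Four gates

A gate is a small network with its own species, one of which is its output. Input species act only as catalysts. For each gate we prove estimates valid for every positive periodic solution satisfying its constraints. We also describe behaviours that can be *realised*: for given periodic inputs, suitable rate constants give a linearly stable periodic response that satisfies the constraints.

### 4.1 Sequestration

This is the molecular titration motif [13]. It has input $U$, output $P$, and reactions
$$0\to P,\qquad P\to0,\qquad U\to U+N,\qquad N\to0,\qquad P+N\to0 .$$
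Denote their rates by $c,p,f,q$ and $r=kpq$. For some constants $\tau_1,\tau_2>0$,
$$\tau_1p'=c-p-r,\qquad \tau_2q'=f-q-r .$$
Let $u,w$ be the signals of $f,p$, and call $g=\langle f\rangle/\langle p\rangle$ the *gain*.

**Lemma 5.** For any positive periodic $f$:

- **(a)** $\|w\|\le g\|u\|$. If $g\le1$, then $\|w\|\le1$.
- **(b)** $[\Delta_hw]_\ell\le g\big([\Delta_hu]_\ell+O(h/\ell)\|u\|\big)$ for all $h,\ell>0$.
- **(c)** If $\min f-c\ge\theta\langle f\rangle$ with $\theta>0$, then $\|w\|\le\theta^{-1}\min(1,2\|u\|)$.

*Proof.* Let $\delta$ denote the difference between two positive solutions, possibly with different inputs. Since $\delta r$ is a positive combination of $\delta p$ and $\delta q$, almost everywhere
$$(\tau_1|\delta p|+\tau_2|\delta q|)'\le|\delta f|-|\delta p|-|\delta q|. \tag{1}$$

For constant input $f$ there is an equilibrium $(p^*(f),q^*(f))$, with $p^*$ decreasing, $q^*$ increasing and $q^*-p^*=f-c$. Evaluating the equations at extrema gives $p_{\max}(1+kq_{\min})\le c$ and $q_{\min}(1+kp_{\max})\ge f_{\min}$. These inequalities and their counterparts for $p_{\min},q_{\max}$ imply
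$$p^*(f_{\max})\le p\le p^*(f_{\min}),\qquad q^*(f_{\min})\le q\le q^*(f_{\max}). \tag{2}$$

(a) Compare with the equilibrium for $f_{\min}$ and average (1). This gives $p_{\max}-\langle p\rangle\le\langle f\rangle-f_{\min}$, so $\max w\le g\max(-u)\le g$. Similarly $\max(-w)\le g\max u$. Also $w>-1$.

(b) By (2), the oscillations (maximum minus minimum) of $p$ and $q$ are at most that of $f$. At an extremum of $r$, the equation $p'/p+q'/q=0$ places $r$ between $c-p$ and $f-q$. Both have mean $\langle r\rangle$, so $\|r-\langle r\rangle\|\lesssim\langle f\rangle\|u\|$. The same bound follows for $\tau_1p'$ and $\tau_2q'$. Hence
$$\tau_1|\Delta_hp|+\tau_2|\Delta_hq|\lesssim h\langle f\rangle\|u\|.$$
Now integrate (1), for the solution and its shift, over an interval of length $\ell$.

(c) The function $p^*(f)\cdot(f-c)=(c-p^*)/k-(p^*)^2$ increases with $f$. So
$$p_{\max}/p_{\min}\le(f_{\max}-c)/(f_{\min}-c)\le1+2\|u\|/\theta .$$
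Averaging $p'/p$ gives $c\langle1/p\rangle=1+k\langle q\rangle$. By Jensen's inequality, $\langle p\rangle\ge c/(1+k\langle f\rangle)$. By (2), $p\le c/(1+k\theta\langle f\rangle)$. Thus $p/\langle p\rangle\le1/\theta$. ∎

Since $\langle f\rangle=\langle q\rangle+\langle r\rangle$, the following are legitimate constraints.

- The gate $\mathsf S(\alpha/\beta)$ has $\langle f\rangle<\alpha$ and $\langle p\rangle>\beta$, where $\alpha,\beta$ are positive rational multiples of reference rates. Its gain is less than $\alpha/\beta$.
- The *threshold* gate $\mathsf T$ has $c<0.355\langle f\rangle$. By Lemma 5(c),
$$\|u\|\le0.64\quad\Longrightarrow\quad\|w\|\le400\|u\|. \tag{3}$$

**Realisation.** The box $[0,c]\times[0,f_{\max}]$ is forward invariant, so a periodic response exists. It is unique and linearly stable by (1) and its linearisation.

Take $\tau_1=\tau_2=\tau$. Then $p-q=c-L_\tau f$. The extremum argument above gives $kpq\le\max(c,f_{\max})$. Hence $p\to(c-L_\tau f)_+$ uniformly as $k\to\infty$. All five rates can be multiplied by a common factor. So we can realise the following to any accuracy.

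- *Linear mode:* $w=-gL_\tau u$, for any $\tau\ge0$ and any permitted gain with $g\|L_\tau u\|<1$.
- *Rectifying mode:* $p=(c-f)_+$, provided this is nonzero and meets the constraints.

### 4.2 Multiplier

The gate $\mathsf M$ has inputs $U,V$, output $W$, and reactions
$$0\to Y,\quad U\to U+Y,\quad V+Y\to V,\quad U+Y\to U+W,$$
$$0\to W,\quad U+W\to U,\quad Y+W\to Y .$$
All seven mean rates are constrained to lie in $(1-\sigma,1+\sigma)$. This is legitimate because the balances for $W$ and $Y$ express the two untaggable means in terms of the others.

**Lemma 6.** Suppose $\eta=\|u\|+\|v\|$ is below a small absolute constant. Then the signals of $Y$ and $W$ are $O(\eta)$, and
$$w=-\tfrac14L'(u\,Lv)+w_0+O(\eta^3+\sigma\eta),$$
where $L=L_{\langle Y\rangle/2}$, $L'=L_{\langle W\rangle/2}$, and $w_0=O(\eta^2)$ is constant.

*Proof.* Normalise all concentrations to have mean 1. With $\tau_1,\tau_2$ the original means of $Y,W$,
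$$\tau_1Y'=c_1+c_2U-(d_1V+d_2U)Y,\qquad \tau_2W'=c_3+d_2UY-(d_3U+d_4Y)W .$$
Evaluating at extrema shows that $\max Y/\min Y$, and then $\max W/\min W$, is $1+O(\eta)$. All covariances are therefore $O(\eta^2)$, and the constraints give $c_i,d_i=1+O(\sigma+\eta^2)$. Expanding,
$$\tau_1y'=\text{const}-v-2y+O(\eta^2+\sigma\eta),$$
$$\tau_2w'=\text{const}+uy-2w-(u+y)w+O(\eta^3+\sigma\eta).$$
Signals have mean zero. The first equation gives $y=-\frac12Lv+O(\eta^2+\sigma\eta)$. The second gives first $w=O(\eta^2+\sigma\eta)$, and then the stated formula. ∎

**Realisation.** Give $0\to Y$, $U\to U+Y$ and $0\to W$ mean rate 1. The two reactions consuming $Y$ have mean rates summing to 2. By the intermediate value theorem, some ratio of their rate constants makes both equal to 1. Do the same for $W$. The equations are linear, triangular and stable. Taking the consumption constants large makes the time constants of $L,L'$ arbitrarily small.

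### 4.3 Resonator

The gate $\mathsf R(Q;\bar\gamma_1)$ or $\mathsf R(Q;\bar\gamma_1,\bar\gamma_2)$ is a Lotka–Volterra system with inflows. It has one or two inputs $U_j$, output $Y$, and reactions
$$X\to2X,\quad X+Y\to2Y,\quad Y\to0,\quad 0\to X,\quad0\to Y,\quad U_j+X\to U_j .$$
Its constraints are:

- the inflow rates $b_1,b_2$ lie in $(\frac12,1)$;
- the mean rate $d$ of $Y\to0$ lies in $(Q,2Q)$;
- the mean rate of $U_j+X\to U_j$ is less than $\bar\gamma_j$.

We always have $Q>K$ and $\bar\gamma_j\le3$.

**Lemma 7.** Let $\eta=\max\|u_j\|$, and suppose $Q^2\eta$ is below a small absolute constant. Then the signals $x,y$ are $O(\|F\|)$, and
$$y=HF+O(Q\|F\|^2),\qquad F=\sum\gamma_ju_j,\qquad0<\gamma_j<\bar\gamma_j/(1-\eta).$$
Here $H$ is a convolution operator for which there is $\omega>0$ with these properties.

- **(a)** $\|Hf\|\le(\mu+O(1/Q))\|f\|$ and $\|Hf\|\lesssim[f]_{Q/\omega}+\|f\|/Q$. Also $\|H1\|\lesssim1/Q$.
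- **(b)** For real $f$ we have $Hf=\operatorname{Re}\zeta$, where $\|\zeta\|\le(\mu+O(1/Q))\|f\|$ and $\|\zeta'-i\omega\zeta\|\lesssim\omega\|f\|/Q$.
- **(c)** If $\nu$ is real and $\|\zeta'-i\nu\zeta\|\le e$, then
$$\big||\nu|-\omega\big|\,\|H\zeta\|\lesssim\omega\|\zeta\|/Q+e,\qquad \|H\zeta\|\le(1+O(1/Q))\|\zeta\|+O(eQ/\omega).$$

*Proof. A priori bound.* Let $\tau_1,\tau_2$ be the means of $X,Y$, and normalise both to have mean 1. Put $e_1=\langle1/X\rangle-1\ge0$ and $e_2=\langle1/Y\rangle-1\ge0$. Subtracting means in the logarithmic equations gives
$$\tau_1(\log X)'=b_1(1/X-1-e_1)-Ay-F,\qquad \tau_2(\log Y)'=b_2(1/Y-1-e_2)+Ax, \tag{4}$$
where $A=d-b_2(1+e_2)$. The mean rate of the $j$th input reaction is $\gamma_j\langle(1+u_j)X\rangle$, which gives the bound on $\gamma_j$.

Put $\varphi=\|F\|$. Volterra's function $V=\tau_1(x-\log X)+\tau_2(y-\log Y)$ satisfies
$$V'=-b_1(x^2/X+e_1x)-b_2(y^2/Y+e_2y)-xF .$$
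Averaging gives $b_1e_1+b_2e_2=-\langle XF\rangle\le\varphi$. In particular $A\asymp Q$.

At a maximum of $V$ we get $x^2/X+y^2/Y\lesssim\varphi(|x|+|y|)$, so $|x|,|y|\lesssim\varphi$ there. Hence $V\lesssim\max(\tau_1,\tau_2)\varphi^2$ at all times, and the signal with the larger $\tau_i$ is $O(\varphi)$. Evaluating (4) at the extrema of the other signal gives $\rho:=\|x\|+\|y\|\lesssim Q\varphi$.

*The linear system.* Write
$$\chi(s)=(\tau_1s+b_1)(\tau_2s+b_2)+A^2=\tau_1\tau_2(s^2+2\beta\omega s+\omega^2),\qquad\alpha=\frac A{A^2+b_1b_2}.$$
Then $\alpha\asymp1/Q$. Since $2\beta\omega=b_1/\tau_1+b_2/\tau_2$, the AM–GM inequality gives $\beta\ge\alpha/2$.

Let $\kappa$ solve $\kappa''+2\beta\omega\kappa'+\omega^2\kappa=0$ with $\kappa(0)=0$, $\kappa'(0)=\omega^2$. Define $H$ as convolution with $-\alpha\kappa$ on $t\ge0$. Its transfer function is $\hat H=-A/\chi$. We claim
$$\int_0^\infty|\kappa|\le1+\frac2{\pi\beta},\qquad\int_0^\infty|\kappa'|\le\frac{2\omega}\beta. \tag{5}$$
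The first integral is $\coth\big(\pi\beta/(2\sqrt{1-\beta^2})\big)$ for $\beta<1$, and 1 otherwise. For the second, energy decay and integration up to the first maximum give $|\kappa|\le\omega\min(1,1/(2\beta))$. Successive extrema, if any, have absolute ratio at most $e^{-\pi\beta}$. Summing proves the claim.

Let $\xi_1,\xi_2$ be $\log X,\log Y$ with their means removed. They equal $x,y$ up to $O(\rho^2)$, and
$$\tau_1\xi_1'=-b_1\xi_1-A\xi_2-F+O(Q\rho^2),\qquad\tau_2\xi_2'=-b_2\xi_2+A\xi_1+O(Q\rho^2).$$
The transfer functions of this system are $\pm A/\chi$ and $(\tau_is+b_i)/\chi$. By (5) and $2\beta\omega\tau_i\ge\frac12$, their kernels have $L^1$ norm $O(1)$. So $\rho\lesssim\varphi+Q\rho^2$. Since $Q\rho\lesssim Q^2\varphi$ is small, $\rho\lesssim\varphi$, and the formula for $y$ follows.

(a) The first bound follows from (5), and $H1=-\alpha$. If $\beta\ge\frac12$, then $H$ has norm $O(1/Q)$. Otherwise
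$$|\alpha\kappa(t)|\le2\alpha\omega e^{-\alpha\omega t/2}. \tag{6}$$
In both cases the second bound follows.

(b) Put $H_\pm f=Hf\mp i(Hf)'/\omega$. By (5) and the differential equation for $Hf$, the operators $H_\pm$ have norm $O(1)$, and
$$\|(H_\pm f)'\mp i\omega H_\pm f\|\le5\alpha\omega\|f\|. \tag{7}$$
Take $\zeta=H_+f$. By (7), within time $2\pi/\omega$ any value of $\zeta$ rotates to the real axis, up to an error $O(\alpha\|f\|)$. So $\|\zeta\|\le\|Hf\|+O(\alpha\|f\|)$.

(c) The operators $H_\pm$ commute with differentiation, so $\|(H_\pm\zeta)'-i\nu H_\pm\zeta\|\lesssim e$. Compare this with (7) and use $H=(H_++H_-)/2$ to get the first bound.

The second bound is trivial for $\beta\ge\frac12$. Otherwise, (6) and $\zeta(t-s)=e^{-i\nu s}\zeta(t)+O(es)$ give $H\zeta=\hat H(i\nu)\zeta+O(eQ/\omega)$. Finally, $|\hat H(i\nu)|\le\alpha/(2\beta\sqrt{1-\beta^2})\le1+O(\alpha)$. ∎

**Realisation.** Let the inputs be $2\pi$-periodic, with $Q^2\eta$ small. To *tune* the gate to a positive integer $n$, fix $b\in(\frac12,1)$ and $\gamma_j<\bar\gamma_j$, and put $A=3Q/2$, $\tau=A/n$. Choose the rate constants so that, with $X=\tau e^{\xi_1}$ and $Y=\tau e^{\xi_2}$,
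$$\tau\xi_1'=b(e^{-\xi_1}-1)-A(e^{\xi_2}-1)-F,\qquad\tau\xi_2'=b(e^{-\xi_2}-1)+A(e^{\xi_1}-1). \tag{8}$$
On the disc of radius $8\|F\|$, the symmetric part of the Jacobian is at most $-1/(4\tau)$. So the disc is invariant and contains a linearly stable periodic response. This satisfies the constraints when $\eta$ is small enough, and $y=HF+O(Q\|F\|^2)$, where
$$\hat H(i\nu)=-\frac{A}{(iA\nu/n+b)^2+A^2}. \tag{9}$$
Let $Q\to\infty$ and $b\to\frac12$ with $n$ fixed. Then $\hat H(in)\to i$, and the sum of $|\hat H(i\nu)|$ over integers $\nu\ne\pm n$ tends to zero. In the limit, $H$ extracts the $n$th harmonic and shifts it by a quarter period.

### 4.4 Valve

The valve has input $U$, control species $C$, output $X$, no constraints, and reactions
$$U\to U+X,\quad X\to0,\quad B+X\rightleftharpoons B+Z,\quad0\to B,\quad B\to2B,\quad C+B\to C .$$
As in [2], it attaches a new species through a reversible reaction. After rescaling concentrations,
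$$X'=k(U-X)-B(X-Z),\qquad\lambda Z'=B(X-Z),\qquad B'=k_0+(r-C)B, \tag{10}$$
where $k,\lambda,k_0,r$ are arbitrary positive constants.

On a periodic solution $\langle X\rangle=\langle U\rangle$, and evaluation at extrema puts $X$ and $Z$ in $[\min U,\max U]$. Hence $\|x\|\le\|u\|$. The equation for $B$ is linear, and given $B$ the pair $(X,Z)$ is a linear compartmental system with outflow. A linearly stable positive periodic response therefore exists whenever $r<\langle C\rangle$.

## 5. The network

Fix the system given by Lemma 3. In a *chain*, written from left to right, each gate takes the previous output as its input. Exponents denote repetition, with fresh species in every copy. Define the chains
$$\mathcal A=\mathsf S(10)^5\ \mathsf S(1)\ \mathsf S(\varepsilon)\ \mathsf R(Q_3;1),\qquad\mathcal B=\mathsf S(G/\varepsilon)\ \mathcal A .$$
We refer to species by their signals, and start from a signal $s$.

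1. **Tones.** Apply $\mathcal A$ to $s$ and call the output $\varepsilon z_0$. For every node $j$ with parent $i$, apply $\mathcal B^2$ to $\varepsilon z_i$ and call the output $\varepsilon z_j$.

2. **Sum tests.** For each triple $(i,j,k)$, apply $\mathsf M$ to $\varepsilon z_i,\varepsilon z_j$, obtaining $w$. Feed $\varepsilon z_k$ and $w$, in this order, into
$$\mathsf R(Q_2;\varepsilon,2.4)\ \ \mathsf S(1/\varepsilon)\ \ \mathsf S(1/(2\varepsilon)).$$
The output is a *test signal*. Add one more such test, the *size test*, using $(*,0,*)$ as the triple and $Q_1$ in place of $Q_2$.

3. **Parameter tests.** For each of the monomials
$$Q_1^7/G,\qquad Q_2/G^{10},\qquad Q_3/Q_2^2,\qquad1/(\varepsilon Q_3^3),\qquad\varepsilon^2/\sigma, \tag{11}$$
apply to $s$ a chain with one $\mathsf S$ gate for each factor (a parameter or its inverse), placing the factors less than 1 first. These five outputs are also test signals. Let $m$ be the total number of tests.

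4. **Conjunction.** Apply $\mathsf T\,\mathsf S(\varepsilon)\,\mathsf T$ to each test signal, obtaining species $U_1,\dots,U_m$. Let $U_0$ be the species with signal $s$. Take a sequestration gate whose input reaction is replaced by
$$U_j\to U_j+V_j,\qquad V_j\to N\qquad(0\le j\le m).$$
Require $c<1$, and require the mean rate of each $V_j\to N$ to lie in $(4,5)$. The signal of $V_j$ has the form $L_\tau u_j$.

5. **Barrier.** Pass the output through $(\mathsf S(\rho)\,\mathsf T)^{10}$ for each $\rho\in\{1/Q_1,1/Q_2,1/Q_3,1/G,\varepsilon,\sigma\}$ in turn.

6. **Valve.** Pass the result through a valve. Its control species is obtained from $s$ by a chain of two sequestration gates without constraints.

7. **Return.** Finally apply
$$\mathsf S(1/Q_0)^2\ \ \mathsf S(10)^5\ \ \mathsf R(Q_0;1)\ \ \mathsf S(Q_0)^2\ \ \mathsf S(1),$$
and call the output $s^{\rm out}$.

Close the loop by identifying the species of $s^{\rm out}$ with that of $s$. Lemma 4 now gives $\mathcal N_D$.

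Every species can be produced from $0$ by a sequence of reactions. Hence nonnegative solutions become positive immediately, and all periodic solutions and equilibria are positive.

## 6. Proof of (B) and (C)

### 6.1 Small signals

Put $\Lambda=Q_1Q_2Q_3G/(\varepsilon\sigma)$, so that $\Lambda>K^6$. A test *fails* if its signal has norm at most $0.64$, and *passes* otherwise.

**Lemma 8.** Cut the loop, and consider a periodic input $s$ and a response satisfying the constraints.

- **(a)** If some test fails, then $\|s^{\rm out}\|\lesssim m\Lambda^{-10}$.
- **(b)** If $\|s\|\lesssim m\Lambda^{-10}$, then $\|s^{\rm out}\|\le\frac12\|s\|$.

*Proof.* (a) By (3), a failing test gives $\|u_j\|\lesssim\varepsilon$, so $\|u_j\|\le\frac12$. In the conjunction gate we then have $f\ge2$, and hence $f-c\ge\langle f\rangle/(5m+5)$. By Lemma 5(c), its output $w$ satisfies
$$\|w\|\lesssim m\min\big(1,\max_j\|u_j\|\big).$$
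Since $m\rho<1/K_0$ for each $\rho$ in step 5, estimate (3) applies successively to every threshold of the barrier. The barrier's output is $O(\Lambda^{-10}\|w\|)$, and the valve does not increase it. The two gates $\mathsf S(1/Q_0)$ make Lemma 7 applicable in step 7. Therefore $\|s^{\rm out}\|\lesssim\Lambda^{-10}\|w\|$.

(b) Applying Lemmas 5–7 along the chains shows that all signals in steps 1–3 are $O(\Lambda^7\|s\|)=O(m\Lambda^{-3})$. This also verifies the smallness hypothesis of each lemma when it is needed. So all tests fail, and the estimates in (a) give $\|s^{\rm out}\|\lesssim m\Lambda^{-3}\|s\|$. ∎

**Proof of (C).** At an equilibrium the constraints hold, by Lemma 4. With the loop cut, the Jacobian is block triangular. Each diagonal block is a negative scalar or a $2\times2$ matrix with negative trace and positive determinant. So the cut system is linearly stable.

Let $\mathcal G$ be its transfer function from $s$ to $s^{\rm out}$. A small sinusoidal input has a nearby periodic response, which still satisfies the strict constraints. Lemma 8(b) gives $|\mathcal G|\le\frac12$ on the imaginary axis, and hence in the closed right half-plane. Closing the loop multiplies the characteristic polynomial by $1-\mathcal G$, so the equilibrium is linearly stable. Lemma 4 completes the proof. ∎

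Now suppose $\mathcal N_D$ has a nonconstant periodic solution. A gate with constant inputs has only constant periodic responses, so $s\ne0$. By Lemma 8, **every test passes**.

The final gate $\mathsf S(1)$ gives $\|s\|\le1$. Hence each monomial in (11) exceeds $0.64$:
$$G\lesssim Q_1^7,\qquad Q_2\gtrsim G^{10},\qquad Q_3\gtrsim Q_2^2,\qquad\varepsilon\lesssim Q_3^{-3},\qquad\sigma\lesssim\varepsilon^2. \tag{12}$$

In each copy of $\mathcal A$, the gates $\mathsf S(1)\,\mathsf S(\varepsilon)$ bound the resonator's input by $\varepsilon$. By Lemma 7(b), its output $\varepsilon z$ has a *frequency* $\omega>0$ in the following sense:
$$z=\operatorname{Re}\zeta+O(1/Q_3),\qquad\|\zeta\|\le\mu+o(1),\qquad\|\zeta'-i\omega\zeta\|\lesssim\omega/Q_3. \tag{13}$$
Write $\omega_j,\zeta_j$ for the data belonging to $z_j$.

### 6.2 Addition

**Lemma 9.** For a test in step 2, with triple $(i,j,k)$ and $Q\in\{Q_1,Q_2\}$, we have $\|z_i\|,\|z_j\|,\|z_k\|\gtrsim1$. For some choice of sign,
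$$\big|\omega_k-|\omega_i\pm\omega_j|\big|\lesssim\omega_k/Q+(\omega_i+\omega_j)/Q_3 .$$

*Proof.* Since the test passes, its resonator has output norm greater than $1.28\varepsilon^2$. Let $H,\omega$ belong to this resonator. Lemmas 6 and 7, with (12), give
$$\|\gamma Hz_k-\gamma'HL'(z_iLz_j)\|\ge1.28-o(1),$$
where $0<\gamma\le1+o(1)$ and $0<\gamma'\le0.6+o(1)$.

The second term has norm at most $0.6\mu^3+o(1)<1.24$. Hence $\|H\zeta_k\|\gtrsim1$ and $\|z_k\|\gtrsim1$. The first bound of Lemma 7(c) gives $|\omega-\omega_k|\lesssim\omega_k/Q$.

Since $Q/Q_3=o(1)$, the second bound of Lemma 7(c) now shows that the first term has norm at most $\mu+o(1)<1.274$. So the second term has norm at least $0.005$. In particular $\|z_i\|,\|z_j\|\gtrsim1$.

Up to $o(1)$, the function $L'(z_iLz_j)$ is the real part of $\psi_++\psi_-$, where
$$\psi_+=\tfrac12L'(\zeta_iL\zeta_j),\qquad\psi_-=\tfrac12L'(\zeta_iL\bar\zeta_j).$$
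By (13), $\|\psi_\pm'-i(\omega_i\pm\omega_j)\psi_\pm\|\lesssim(\omega_i+\omega_j)/Q_3$. At least one of $H\psi_\pm$ has norm $\gtrsim1$. Apply the first bound of Lemma 7(c) to it. ∎

### 6.3 Divisibility

**Lemma 10.** If a copy of $\mathcal B$ has input frequency $\omega$ and output frequency $\tilde\omega$, then $\tilde\omega/\omega=M+O(G^{-8})$ for an integer $0\le M\lesssim G^2$.

*Proof.* Let the input and output be $\varepsilon z$ and $\varepsilon\tilde z$. Lemmas 5(a) and 7 give $\|\tilde z\|\lesssim G\|z\|$. Every node occurs in a triple, so every $\|z_j\|\gtrsim1$. Thus both copies of $\mathcal B$ along an edge of the tree have $\|\tilde z\|\gtrsim1/G$.

Apply Lemma 5(b) along the sequestration gates of $\mathcal B$, with $\ell=Q_3/\tilde\omega$, and then apply Lemma 7(a). This gives
$$\|\Delta_h\tilde z\|\lesssim G\big(\|\Delta_hz\|+(1+\tilde\omega h)/Q_3\big).$$
By (13), $\|\Delta_hz\|\lesssim|\sin(\omega h/2)|+(1+\omega h)/Q_3$, and
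$$\tilde z(t+h)-2\tilde z(t)+\tilde z(t-h)=-4\sin^2(\tilde\omega h/2)\,\tilde z(t)+O\big((1+\tilde\omega h)/Q_3\big).$$
Therefore, for all $h>0$,
$$\sin^2(\tilde\omega h/2)\lesssim G^2\Big(|\sin(\omega h/2)|+\frac{1+(\omega+\tilde\omega)h}{Q_3}\Big).$$
By (12), $Q_3\gtrsim G^{20}$. Taking $h=\pi/\tilde\omega$ gives $\tilde\omega/\omega\lesssim G^2$. Taking $h=2\pi/\omega$ then gives $\sin^2(\pi\tilde\omega/\omega)\lesssim G^{-16}$. ∎

**Proof of (B).** At most four copies of $\mathcal B$ separate $z_j$ from $z_0$. Let $n_j$ be the product of their integers from Lemma 10. Then $n_0=1$, every other $n_j$ is a multiple of its parent's, and
$$n_j\lesssim G^8,\qquad\omega_j/\omega_0=n_j+O(G^{-2}).$$
For each triple of the system, Lemma 9 and (12) give $n_k=|n_i\pm n_j|+O(G^{-2})$. These are integers, so equality holds and $(n_j)$ is a labelling.

For the size test, $\big|n_*-|n_*\pm1|\big|=1$, so Lemma 9 gives $n_*\gtrsim Q_1$. Hence
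$$\max n_j\lesssim G^8\lesssim Q_1^{56}\lesssim n_*^{56}.$$
For $K_0$ large, Lemma 3 shows that $D$ has an integer zero. ∎

## 7. Proof of (A)

Suppose $D$ has an integer zero. We first cut the loop and drive steps 1–6 with $s=a\cos t$. Linearly stable periodic responses persist and depend smoothly on $a$. They are also analytic in $t$. All limits of signals below are uniform.

**Step 1: the control species.** Realise the two control gates so that $C$ approximates $2-(-a\cos t)_+$ for $a=0.85$ and $a=0.95$. Then $\langle C\rangle$ is smaller at the second value. Fix $a_1\in(0.85,0.95)$ at which $d\langle C\rangle/da<0$. In Steps 2–4 we take $a=a_1$.

**Step 2: the tones.** Fix a positive labelling from Lemma 3 with $n_*$ sufficiently large. Put
$$Q_1=n_*^{0.9},\quad G=Q_1^7/2,\quad Q_3=2Q_2^2,\quad\varepsilon=1/(2Q_3^3),\quad\sigma=\varepsilon^2/2,$$
and let $Q_2\to\infty$. We claim that we can arrange $z_j\to-\cos n_jt$ for every node $j$.

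On a sinusoid, $\mathsf S(10)$ in linear mode can produce any phase lag up to $72^\circ$, apart from its change of sign. It can do so with any net amplitude gain up to 3, provided the output amplitude is less than 1. Five such gates therefore convert a sinusoid of amplitude in $[\frac12,1)$ into one of arbitrary phase and amplitude nearly 1. Run $\mathsf S(1)$, $\mathsf S(\varepsilon)$ and the tuned resonator close to their gain bounds. Then $\mathcal A$ converts any such sinusoid of integer frequency $n$ into $\varepsilon(-\cos nt+o(1))$. This handles the root.

Suppose a parent has label $n$ and its child has label $Mn$. In the first copy of $\mathcal B$, put $\mathsf S(G/\varepsilon)$ in rectifying mode with $c=\langle f\rangle(1-\varepsilon\cos(1/M))$. In the limit its output is proportional to
$$(\cos nt-\cos(1/M))_+ .$$
This function has mean $\asymp M^{-3}$. The gain needed is $O(M^3/\varepsilon)=O(n_*^6/\varepsilon)$, which is less than $G/\varepsilon$.

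The resulting signal has norm $O(M)$. Its $\cos Mnt$ coefficient exceeds 1, because $\cos Mnt>\frac12$ on the support. Attenuate the signal to norm $\frac12$, run the remaining gates in linear mode, and tune the resonator to $Mn$. The output, divided by $\varepsilon$, tends to a sinusoid of frequency $Mn$ and amplitude $\gtrsim1/M$. The second copy of $\mathsf S(G/\varepsilon)$ amplifies this output to amplitude $\frac12$, and the second copy of $\mathcal A$ proves the claim.

**Step 3: the tests.** In the test for $(i,j,k)$, take the multiplier's time constants small and all gains close to their bounds. The resonator's forcing satisfies
$$F/\varepsilon^2\to-\cos n_kt-0.6\cos n_it\cos n_jt+\text{const}.$$
Tune the resonator to $n_k$. For a triple of the system, the $n_k$th harmonic has amplitude $1.3$. So the minimum of the test signal tends to $-0.65$.

In the size test, the frequencies are $n_*$ and $n_*\pm1$. Since $Q_1$ is large and $Q_1/n_*$ is small, (9) is close to $i$ at all three. The test signal is close to $\frac12(1+0.6\cos t)\sin n_*t$, whose minimum is close to $-0.8$.

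For large $Q_2$, all monomials in (11) are at least 2. So the parameter test signals can be made close to $\pm s$.

Fix $Q_2$ and these rate constants so that every test signal has minimum less than $-0.645$.

**Step 4: conjunction and barrier.** Suppose the input signal of a threshold gate has minimum less than $-0.645$. Then $c$ may be chosen just above $\min f$. By analyticity, $f$ attains its minimum at finitely many points per period. Given any neighbourhood $J$ of these points, rectifying mode makes $P/\langle P\rangle$ arbitrarily small outside $J$. Call such an output a *spike in $J$*.

Shrinking $J$ makes the norm of the spike's signal $w$ arbitrarily large. A following gate $\mathsf S(\rho)$ can therefore run in linear mode with gain $0.9/\|w\|<\rho$. Its output has minimum close to $-0.9$, attained only in $J$. So the next threshold can again produce a spike in $J$.

In this way make $U_1,\dots,U_m$ spikes in sets of very small total measure. In the conjunction gate, let the $V_j$ be fast, with mean outflow rates $4.5$. Up to arbitrarily small errors, $f\ge4.5(1+a_1\cos t)$, with equality outside those sets. Thus $\min f<1$, and the minimum is attained only near $t=\pi$.

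The conjunction gate, and then every threshold in the barrier, can therefore produce a spike near $t=\pi$. Let $U_a$ be the output concentration of the barrier. Then
$$|2\langle U_{a_1}e^{-it}\rangle|>\tfrac32\langle U_{a_1}\rangle .$$

**Step 5: the valve.** Choose $a_2\in(a_1,0.95)$ so close to $a_1$ that on $[a_1,a_2]$ all responses constructed so far persist, satisfy their constraints, and have $\langle C_a\rangle$ strictly decreasing.

For $r<\langle C_{a_2}\rangle$, variation of constants in (10) shows that $B_a(t)$ is comparable to $k_0/(\langle C_a\rangle-r)$, uniformly in $t$, $k_0$ and $r$. We can thus make $B_{a_1}$ arbitrarily small and $B_{a_2}$ arbitrarily large at the same time.

Choose $k$ large, then $\lambda$ large, and then $k_0,r$ in this way. At $a_1$, the output $X$ is close to $L_{1/k}U$, hence to $U$. At $a_2$, equation (10) gives
$$\|X-Z\|\le k\|U\|/\min B,\qquad|(X+\lambda Z)'|\le k\|U\|,$$
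so $X$ is nearly constant. Put $\Psi(a)=2\langle X_ae^{-it}\rangle/\langle X_{a_1}\rangle$. We have arranged $|\Psi(a_1)|>1$ and $|\Psi(a_2)|<\frac14$.

Choose a unit complex number $\Gamma_0$ with $\Gamma_0\Psi(a_1)>0$, and put $\Phi(a)=\operatorname{Re}(\Gamma_0\Psi(a))/a$. Then $\Phi(a_1)>1$ and $\Phi(a_2)<\frac12$. So there is $a_*\in(a_1,a_2)$ with
$$\Phi(a_*)>\tfrac12,\qquad\Phi'(a_*)<0. \tag{14}$$

**Step 6: closing the loop.** Temporarily replace the ten sequestration gates of the return chain by the linear equations $\tau p'=c-f-p$. In relative deviations from nominal levels, each has the form $\tau v'=-v-gu$. Use $\langle X_{a_1}\rangle$ as the nominal level of the chain's input, and use (8) with $n=1$ for the resonator.

Let $\delta=1/Q_0\to0$. Take the gains of the gates $\mathsf S(Q_0^{\pm1})$ to be fixed multiples of $Q_0^{\pm1}$. Divide each deviation in the chain by its natural size, which is $\delta$, $\delta^2$ or 1. The closed system is then smooth in $\delta$ up to $\delta=0$. If $v$ is the resonator's rescaled input, its equations become
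$$\xi_1'=-\xi_2-\tfrac23\delta(b\xi_1+\gamma v)+O(\delta^2),\qquad\xi_2'=\xi_1-\tfrac23\delta b\xi_2+O(\delta^2).$$

At $\delta=0$ this is a harmonic oscillator driving a stable cascade. Parametrise its orbits by the resulting amplitude $a$ of $s$. Take a section at a fixed phase of the oscillator, and let $y$ collect the remaining variables. The Poincaré map has the form
$$(a,y)\mapsto\big(a+\delta E(a,y,\delta),\ P(a,y,\delta)\big).$$
For $a\in[a_1,a_2]$, the map $P(a,\cdot,0)$ has a linearly stable fixed point $y(a)$. Integrating the amplitude equation over one period gives
$$E(a,y(a),0)=\frac{4\pi b}3\big(-a+\operatorname{Re}(\Gamma\Psi(a))\big).$$
Here $\Gamma$ is the limiting complex gain of the return chain at frequency 1, to which the resonator contributes $i\gamma/(2b)$.

Take $\gamma/(2b)$ close to 1, and take the gates other than $\mathsf S(10)$ fast and close to their gain bounds. The five gates $\mathsf S(10)$ can then give $\Gamma$ any nonzero value of modulus at most 2. Choose $\Gamma=\Gamma_0/\Phi(a_*)$. By (14), the function $E(a,y(a),0)$ vanishes at $a_*$ with derivative $-\vartheta<0$.

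The implicit function theorem, applied to $E=0$ and $P=y$, gives a periodic orbit for small $\delta>0$. One multiplier of its Poincaré map is $1-\vartheta\delta+O(\delta^2)$. The others are close to the eigenvalues of $\partial_yP$. So the orbit is linearly stable.

As $\delta\to0$, the orbit tends to the response at $a_*$, and the means in the return chain tend to their nominal levels in ratio. So all constraints hold for small $\delta$. All concentrations are positive, since the only deviations in that chain not tending to zero have amplitudes close to $a_*<1$. Fix such a $\delta$.

**Step 7: restoring the ten gates.** We use Fenichel's theorem [14, Theorems 13.1 and 13.2], in the form used in [2]:

> In a smooth slow–fast system, a linearly stable periodic orbit of the reduced flow, lying on a manifold of linearly stable equilibria of the fast subsystem, persists as a nearby linearly stable periodic orbit when the small parameter is positive and sufficiently small.

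In each of the ten gates take $\tau_1=\tau_2=\tau$ and a common large $k$. With $d=p-q$ and $\nu=kq$, the exact equations are
$$\tau d'=c-f-d,\qquad\frac\tau k\nu'=f-\frac\nu k-\Big(d+\frac\nu k\Big)\nu,\qquad p=d+\frac\nu k .$$
At $1/k=0$, the fast equilibria $\nu=f/d$ are linearly stable, because $d>0$ along the orbit. The reduced system is that of Step 6. So for large $k$ the true gates have a linearly stable positive periodic orbit, which still satisfies the constraints. Lemma 4 extends it to $\mathcal N_D$. This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

**Statement 1.** By the Davis–Putnam–Robinson–Matiyasevich theorem [15], no algorithm decides whether an integer polynomial has an integer zero. Apply (A) and (B).

**Statement 2.** Write $|y|$ for the number of molecules in a complex $y$. Add a species $Z$, and replace each reaction $y\to y'$ of $\mathcal N_D$ by
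$$y+2Z\to y'+(2+|y|-|y'|)Z .$$
The total concentration is conserved, and the old equations are multiplied by $Z^2$. Points with $Z=0$ are equilibria, and elsewhere the old orbits are merely reparametrised. Every periodic orbit of $\mathcal N_D$ occurs, with the same Poincaré map, in each class of sufficiently large total concentration. So (A) and (B) carry over.

**Statement 3.** A network admits stable oscillation exactly when some $\prec$-chain ending at it begins at a minimal such network. Up to renaming species, there are finitely many chains ending at a given network, and they can be listed. A decision procedure for the minimal networks would contradict statement 1.

**Statement 4.** Apply (A) and (C) to any $D$ with an integer zero. The statement is not vacuous: the mean rates along the periodic orbit, used as rate constants, make $(1,\dots,1)$ an equilibrium. ∎

The networks $\mathcal N_D$ are very large, and they are neither fully open nor weakly reversible. Lemma 4 relies on irreversible reactions and on species without independent inflows, so the proof does not settle decidability within those two classes.
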